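\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}

\title{A Short Proof of the Classification of\\ Two-Dimensional Limits of K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a simpler proof of Ouyang's theorem that the 2-dimensional Gromov--Hausdorff limits of hyperk\"ahler K3 surfaces are exactly the spheres with an integral singular special K\"ahler structure, or equivalently the bases of Jacobian elliptic K3 surfaces. Integrality follows from averaging and Liouville's theorem, without perturbing to invariant hyperk\"ahler metrics and without examining local monodromy. The K3 surface is written down from two Eisenstein series, without Kodaira's list of singular fibers.
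\end{abstract}

\section{Introduction}

By Yau's theorem, every K\"ahler class on a K3 surface contains a hyperk\"ahler metric. A sequence of such metrics, normalized to have diameter one, may collapse to a space of lower dimension. We write $\mathfrak{M}_2$ for the set of Gromov--Hausdorff limits of dimension two.

Examples come from elliptic fibrations. By work of Gross--Wilson \cite{GW}, Gross--Tosatti--Zhang \cite{GTZ} and Chen--Viaclovsky--Zhang \cite{CVZ}, the base of any elliptic K3 surface, with its McLean metric, is such a limit. In the other direction, Sun--Zhang \cite{SZ} showed that every element of $\mathfrak{M}_2$ is a sphere with a singular special K\"ahler structure (SKS), and conjectured that the monodromy is integral \cite[Conjecture~7.4]{SZ}. Ouyang \cite{Ou} proved the conjecture and completed the classification. We give new proofs of the three theorems that make up this result.

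\begin{thm}\label{thm-integral}
Every 2-dimensional Gromov--Hausdorff limit of hyperk\"ahler K3 surfaces is the metric space of an integral singular SKS on $\PP^1$.
\end{thm}

An elliptic K3 surface $f\colon X\to\PP^1$ with a chosen section is called Jacobian.

\begin{thm}\label{thm-bijection}
Taking periods along the fibers gives a bijection from Jacobian elliptic K3 surfaces with a holomorphic volume form, up to isomorphism over $\PP^1$, to integral singular SKSs on $\PP^1$.
\end{thm}

\begin{thm}\label{thm-main}
For a metric space $Y$ of diameter one, the following are equivalent:
\begin{enumerate}
\item $Y\in\mathfrak{M}_2$.
\item $Y$ is the metric space of an integral singular SKS on $\PP^1$.
\item $Y$ is the base of a Jacobian elliptic K3 surface, with its McLean metric.
\end{enumerate}
\end{thm}

The only earlier proof known to us is that of \cite{Ou}; the later work of Ouyang--Tian \cite{OT} on the Odaka--Oshima conjecture \cite{OO} takes the classification as an input. Like \cite{Ou}, we rely on Sun--Zhang's description of the limit, on the theory of Cheeger--Fukaya--Gromov \cite{CFG}, and on the existence theorem of \cite{CVZ}. We simplify each of the three steps that connect these results.

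\begin{enumerate}
\item The proof in \cite{Ou} starts from exactly torus-invariant hyperk\"ahler metrics, obtained by solving a nonlinear elliptic system on the collapsing manifolds \cite[Theorem~3.27]{SZ}. It then applies a compactness theorem for SKSs. We only average the hyperk\"ahler forms. This keeps them closed, and the Arzel\`a--Ascoli theorem produces the limit.

\item When the shapes of the torus fibers degenerate, \cite{Ou} puts the monodromy in triangular form, reads off the signs of the local monodromies from the list of singularities, and uses the relation in the fundamental group of the punctured sphere. We normalize the fiber lattices by their shortest vectors, so that a nonzero discrete group always survives in the limit. By Liouville's theorem this is enough, whatever the singularities are.

\item To construct the K3 surface, \cite{Ou} matches the singularities with nine Kodaira types, inserts the corresponding fibers \cite{Ko}, and checks the volume form type by type using \cite{He}. We observe that the Eisenstein series of the integral structure grow at most logarithmically at the singular points. They are therefore polynomials of degrees at most $8$ and $12$, the coefficients of a Weierstrass equation.
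\end{enumerate}

Section~\ref{sec-sks} contains two lemmas on SKSs, and Section~\ref{sec-limit} proves the theorems. We do not revisit the separate question, also treated in \cite{Ou}, of how many K3 surfaces give the same metric.

\section{Special K\"ahler Structures}\label{sec-sks}

\subsection{Special Pairs and Monodromy}

Let $M$ be a connected Riemann surface with a conformal metric $g$ and area form $\nu$. A \emph{special pair} is a pair of local holomorphic 1-forms $(dz,dw)=(a\,d\zeta,b\,d\zeta)$ satisfying the equivalent conditions
\begin{equation}\label{eq-special}
\re dw\wedge\re dz=\nu,\qquad g=\im(\bar a b)\,|d\zeta|^2 .
\end{equation}
Then $\tau=b/a$ takes values in the upper half-plane, and $g=\im\tau\,|dz|^2$. In these terms Freed's definition \cite{Fr} reads as follows.

\begin{defi}
An SKS on $(M,g)$ is a local system $V$ of holomorphic 1-forms which is locally the $\R$-span of a special pair. An integral structure on it is a local subsystem $\Lambda\subset V$ which is locally the $\Z$-span of a special pair. An integral SKS is an SKS together with an integral structure.
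\end{defi}

The flat connection of \cite{Fr} is the one that makes the real parts of sections of $V$ parallel. A real change of basis multiplies $\im(\bar ab)$ by its determinant, so the special pairs in a stalk $V_q$ form one $\SL_2(\R)$-orbit. Analytic continuation defines the \emph{monodromy} $\pi_1(M,q)\to\SL(V_q)$. Any lattice in $V_q$ can be rescaled so that a special pair generates it. Hence $V$ admits an integral structure if and only if its monodromy preserves a lattice.

\subsection{Twists}

The next lemma is due to Haydys--Xu \cite[Proposition~34]{HX}; see also \cite[Proposition~1]{Ou}. It shows that the metric determines the monodromy.

\begin{lem}\label{lem-twist}
If $V_1$ and $V_2$ are SKSs on $(M,g)$, then $V_2=e^{\ii\theta}V_1$ for a constant $\theta\in\R$.
\end{lem}

\begin{proof}
By analytic continuation it suffices to work near a point $\zeta=0$. Choose special pairs $(a_kd\zeta,b_kd\zeta)$ in $V_k$ with $\tau_k(0)=\ii$, and put
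\begin{equation}\label{eq-uv}
u_k=\tfrac12(a_k-\ii b_k),\qquad v_k=\tfrac12(a_k+\ii b_k).
\end{equation}
Then $v_k(0)=0$, $V_k=\{(cu_k+\bar cv_k)d\zeta: c\in\C\}$, and
\[
|u_1|^2-|v_1|^2=g/|d\zeta|^2=|u_2|^2-|v_2|^2 .
\]
The Taylor terms not involving $\bar\zeta$ give $\overline{u_1(0)}\,u_1=\overline{u_2(0)}\,u_2$, so $u_2=e^{\ii\theta'}u_1$. Then $|v_2|=|v_1|$, so $v_2=e^{\ii\theta''}v_1$. Take $\theta=(\theta'+\theta'')/2$.
\end{proof}

\subsection{A Criterion for Integrality}

Liouville-type rigidity is a familiar theme in special K\"ahler geometry (compare \cite{Lu}). We use it in the following form.

\begin{lem}\label{lem-liouville}
Let $V$ be an SKS on the complement of a finite set in a compact Riemann surface. If the monodromy preserves a nonzero discrete subgroup $D\subset V_q$, then $V$ admits an integral structure.
\end{lem}

\begin{proof}
If $D$ is not already a lattice, then $D=\Z\,dz$ for some special pair $(dz,dw)$, and the monodromy sends $dz$ to $\pm dz$. Thus $\im\tau=g/|dz|^2$ is a single-valued positive harmonic function. It extends superharmonically over the punctures, so it is constant. Hence $dw$ is a constant multiple of $dz$. The monodromy therefore lies in $\{\pm\mathrm{Id}\}$ and preserves every lattice.
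\end{proof}

\section{Two-Dimensional Limit Spaces}\label{sec-limit}

\subsection{Singularities and Torus Fibrations}

We use the singularities of \cite[Definition~3.19]{SZ}, in the form given in \cite{Ou}. Their formulas play no role until Section~\ref{sec-elliptic}.

\begin{defi}\label{def-singular}
A singular SKS on $\PP^1$ is an SKS on the complement of a finite set, each point of which has a centered coordinate $\zeta$ and a multivalued special pair of one of the following forms.
\begin{enumerate}
\item $(dz,dw)=\big(1,\,-(\ii\log\zeta+\phi)\big)\,\zeta^{\beta-1}d\zeta$, where $\beta\in\{1,\frac12\}$ and $\phi$ is holomorphic at $0$.
\item $(dz,dw)=\big(1-\phi,\,\ii(1+\phi)\big)\,\zeta^{\beta-1}d\zeta$, where $\beta\in\{\frac12,\frac13,\frac23,\frac14,\frac34,\frac16,\frac56\}$, $\sup|\phi|<1$, and $\zeta^{2\beta}\phi$ is single-valued and holomorphic.
\end{enumerate}
Its metric space is the metric completion of the regular part.
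\end{defi}

Let $(X_j,g_j)$ be hyperk\"ahler K3 surfaces converging to a 2-dimensional compact space $X_\infty$. We pass to subsequences freely. Constants $C$ are independent of $j$, and $o(1)$ denotes a quantity tending to zero uniformly as $j\to\infty$. We quote two results.

\begin{thm}[Cheeger--Tian \cite{CT}; Sun--Zhang {\cite[Theorem~1.1]{SZ}}]\label{thm-SZ}
$X_\infty$ is the metric space of a singular SKS $(g_\infty,V)$ on $\PP^1$. Along a subsequence, the curvature of $g_j$ is locally uniformly bounded away from a finite set $S\subset\PP^1$ containing the singular points.
\end{thm}

Let $Q\subset\PP^1$ be the complement of small disjoint open disks around the points of $S$. The second result is the general structure theorem for collapse with bounded curvature \cite[Theorem~2.6, Propositions~3.6 and~4.9]{CFG}; see also \cite[Theorem~3.25 and Appendix~A]{SZ} for the fibration over a compact domain. The fibers are infranilmanifolds in general. Here they are oriented surfaces, hence tori.

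\begin{thm}[Cheeger--Fukaya--Gromov]\label{thm-CFG}
For large $j$ there are domains $Q_j\subset X_j$ and smooth $T^2$-bundles $F_j\colon Q_j\to Q$, with structure group $T^2\rtimes\SL_2(\Z)$, such that the following hold with respect to $g_j$ and $g_\infty$.
\begin{enumerate}
\item The fibers have intrinsic diameter $o(1)$, $|\nabla dF_j|\le C$, and $|dF_j(v)|=(1+o(1))|v|$ for $v$ orthogonal to the fibers.
\item There is a metric $g_j'$ on $Q_j$, invariant under the local $T^2$-actions by translation, with $|g_j'-g_j|=o(1)$ and $|\nabla g_j'|\le C$.
\end{enumerate}
\end{thm}

We call the vector fields of these local actions \emph{generators}. They form a local system of real 2-planes on $Q$, in which the 1-periodic generators form a lattice.

\subsection{Integrality}

\begin{prop}\label{prop-limit}
The interior of $(Q,g_\infty)$ carries an SKS whose monodromy preserves a nonzero discrete subgroup.
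\end{prop}

The proof follows the classical construction of action coordinates \cite{Du}. For exactly invariant hyperk\"ahler forms, this is how the SKS arises in \cite[Section~3.2]{SZ}; see also \cite{Lo}. Averaged forms occur in \cite{SZ} as the starting point of the perturbation argument.

\begin{proof}
Let $(\omega_1,\omega_2,\omega_3)$ be a hyperk\"ahler triple for $g_j$. Norms and orthogonality on $Q_j$ now refer to $g_j'$, with Levi-Civita connection $\nabla'$. By Theorem~\ref{thm-CFG}, $|\nabla'dF_j|\le C$ and $|\nabla'\omega_k|\le C$.

\medskip
\textbf{Step 1: Averaging.} Every generator $\xi$ satisfies
\begin{equation}\label{eq-killing}
|\nabla'\xi|\le C|\xi| .
\end{equation}
Indeed, $\xi$ is a Killing field, so $\langle\nabla'_v\xi,v'\rangle$ is skew in $v,v'$. It vanishes when both vectors are vertical, since $\xi$ is parallel on each flat fiber. When $v'$ is horizontal, the bound follows from $dF_j(\nabla'_v\xi)=-(\nabla'dF_j)(v,\xi)$.

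Hence $|\mathcal{L}_\xi\omega_k|\le C|\xi|$. Given a fiber, each element of $T^2$ is the time-one map of a generator of length $o(1)$ on that fiber, so it changes $\omega_k$ there by $o(1)$. The average $\sigma_k$ of $\omega_k$ over the local actions does not depend on the trivialization. It is therefore a closed invariant form on $Q_j$, with $\sigma_k=\omega_k+o(1)$.

\medskip
\textbf{Step 2: Closed 1-forms on the base.} For generators $\xi,\eta$, Cartan's formula shows that $\iota_\xi\sigma_k$ is closed and that $\sigma_k(\xi,\eta)$ is locally constant. Evaluating $(\sigma_1,\sigma_2,\sigma_3)$ on oriented bases of the lattice thus gives a single vector in $\R^3$. Rotate the triple so that its last two entries vanish. Then $\iota_\xi(\sigma_2+\ii\sigma_3)$ is invariant and vanishes on vertical vectors, so
\[
\iota_\xi(\sigma_2+\ii\sigma_3)=F_j^*\alpha_\xi
\]
for a closed complex 1-form $\alpha_\xi$, defined locally on $Q$ and depending linearly on $\xi$.

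The real 2-planes on which $\omega_2+\ii\omega_3$ vanishes are the complex lines for the complex structure of $\omega_1$. So the vertical planes are $o(1)$-close to complex lines, and hence so are the horizontal ones. Changing the signs of both $\omega_1$ and $\omega_3$ if necessary, we may assume that $\omega_1$ gives the horizontal planes the orientation of $Q$. Up to $o(1)$, each tangent space is then the Euclidean $\C^2$, with coordinates $(t,\zeta)$, in which
\[
\sigma_1=\tfrac{\ii}{2}(dt\wedge d\bar t+d\zeta\wedge d\bar\zeta),\qquad
\sigma_2+\ii\sigma_3=dt\wedge d\zeta,\qquad dF_j(t,\zeta)=\zeta .
\]
In this model $\alpha_\xi=dt(\xi)\,d\zeta$. Consequently, with $\nu$ the area form of $g_\infty$,
\begin{equation}\label{eq-almost}
\begin{gathered}
|\alpha_\xi|\le C|\xi|,\qquad |\alpha_\xi^{0,1}|=o(1)|\xi|,\\
\re\alpha_\eta\wedge\re\alpha_\xi=\big(\sigma_1(\xi,\eta)+o(1)|\xi||\eta|\big)\nu .
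\end{gathered}
\end{equation}

\medskip
\textbf{Step 3: The limit.} Fix an interior point $q\in Q$ and a lift of it to the universal cover $\widetilde Q$. Choose generators $\xi_j,\eta_j$ that are orthonormal over $q$, ordered so that the constant $\sigma_1(\xi_j,\eta_j)$ tends to $1$, and continue them over $\widetilde Q$. Let $z_j,w_j$ be the primitives of $\alpha_{\xi_j},\alpha_{\eta_j}$ that vanish at the lift of $q$. If $\rho_j\colon\pi_1(Q,q)\to\SL_2(\R)$ is the monodromy of the generators in the basis $(\xi_j,\eta_j)$, then deck transformations act by
\begin{equation}\label{eq-equivariant}
\gamma_*(dz_j,dw_j)=(dz_j,dw_j)\rho_j(\gamma).
\end{equation}

By \eqref{eq-killing}, $\log|\xi|$ is a $C$-Lipschitz function on $\widetilde Q$ for every nonzero generator $\xi$. So each sequence $\rho_j(\gamma)$ is bounded, and by \eqref{eq-almost} the functions $z_j,w_j$ are uniformly Lipschitz on compact sets. Along a subsequence, $\rho_j\to\rho$ pointwise and $(z_j,w_j)\to(z,w)$ locally uniformly. By \eqref{eq-almost}, in the sense of distributions on the interior, $\bar\partial z=\bar\partial w=0$ and
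\[
\re dw\wedge\re dz=\lim_{j\to\infty} d\big(\re w_j\;d\re z_j\big)=\nu .
\]
Here the product converges because $w_j$ converges uniformly while $dz_j$ is bounded and converges weakly. Thus $(dz,dw)$ is a special pair. By \eqref{eq-equivariant}, its span descends to an SKS with monodromy $\rho$.

\medskip
\textbf{Step 4: The discrete subgroup.} The 1-periodic generators give a $\rho_j$-invariant lattice $L_j\subset\R^2$. Rescale it so that a shortest nonzero vector $e_j$ has length $1$, and assume that $e_j\to e$. The group $D$ generated by the vectors $\rho(\gamma)e$ is nonzero and $\rho$-invariant. Each element $\sum n_k\rho(\gamma_k)e$ of $D$ is the limit of the vectors $\sum n_k\rho_j(\gamma_k)e_j\in L_j$, so it is zero or has length at least $1$. Hence $D$ is discrete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-integral}]
Let $V$ be the SKS of Theorem~\ref{thm-SZ}. By Proposition~\ref{prop-limit} and Lemma~\ref{lem-twist}, its monodromy over the interior of $Q$ preserves a nonzero discrete subgroup. The inclusion of this interior in $\PP^1\setminus S$ is a homotopy equivalence, so Lemma~\ref{lem-liouville} gives an integral structure on $\PP^1\setminus S$. It extends over any point of $S$ where $V$ is regular, since $V$ is a constant local system near such a point.
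\end{proof}

\begin{rmk}
The two possible ranks of $D$ take the place of the distinction between bounded and unbounded fiber moduli in \cite[Remark~3.18]{SZ} and \cite{Ou}.
\end{rmk}

\subsection{Relation with Elliptic K3 Surfaces}\label{sec-elliptic}

For a lattice $L\subset\C$, let $s(L)$ be the length of a shortest nonzero vector, and let
\[
A(L)=60\sum_{\ell\in L\setminus0}\ell^{-4},\qquad B(L)=140\sum_{\ell\in L\setminus0}\ell^{-6}
\]
be its Weierstrass invariants. With a universal constant $C$,
\begin{equation}\label{eq-lattice}
C^{-1}\le s\cdot\max\big(|A|^{1/4},|B|^{1/6}\big)\le C,\qquad \operatorname{Area}(\C/L)\ge \tfrac{\sqrt3}{2}s^2 .
\end{equation}
Indeed, by homogeneity we may take $L=\Z+\tau\Z$ with $\tau$ in the standard fundamental domain. There $s=1$, and $A,B$ have no common zero and have finite nonzero limits as $\im\tau\to\infty$.

In a coordinate $\zeta$, an integral structure is a holomorphic family of lattices $\Lambda_\zeta=L_\zeta\,d\zeta$. Its metric is $h|d\zeta|^2$ with $h=\operatorname{Area}(\C/L_\zeta)$, and $A(L_\zeta)$, $B(L_\zeta)$ are single-valued holomorphic functions.

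\begin{prop}\label{prop-local}
For an integral SKS on $\{0<|\zeta|<1\}$, the following are equivalent:
\begin{enumerate}
\item[(a)] The SKS extends over $0$, or has a singularity as in Definition~\ref{def-singular}.
\item[(b)] Near $0$, the function $h$ is integrable and has a positive lower bound.
\item[(c)] $A$ and $B$ extend holomorphically over $0$, and $\ord_0A<4$ or $\ord_0B<6$.
\end{enumerate}
\end{prop}

Theorem~\ref{thm-main} needs only (a)$\Rightarrow$(b)$\Rightarrow$(c). The converses complete Theorem~\ref{thm-bijection}; the last of them is a standard normal form argument, in the manner of \cite{Ko,SZ}.

\begin{proof}
We begin with an estimate that holds without further assumptions. Write $\zeta=e^{\ii t}$ with $\im t>0$. For each nonzero section $\ell\,d\zeta$ of $\Lambda$ on this half-plane, $h/|\ell|^2$ is positive and harmonic, since it equals $\im\tau$ for a special pair with $dz=\ell\,d\zeta$. The maximum of these functions is $h/s^2$, which is periodic and hence bounded on the line $\im t=1$. Harnack's inequality gives $H(r+\ii T)\le T\,H(r+\ii)$ for every positive harmonic function $H$ on the half-plane, $r\in\R$ and $T\ge1$. Therefore
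\begin{equation}\label{eq-log}
h/s^2\le C\,\big|\log|\zeta|\big|\qquad\text{for }|\zeta|\le e^{-1}.
\end{equation}

\textbf{(a)$\Rightarrow$(b).} In the two models, $h$ equals $(-\log|\zeta|-\im\phi)|\zeta|^{2\beta-2}$ and $(1-|\phi|^2)|\zeta|^{2\beta-2}$, with $0<\beta\le1$. Condition (b) does not depend on the coordinate.

\medskip
\textbf{(b)$\Rightarrow$(c).} By \eqref{eq-log} and \eqref{eq-lattice}, $A$ and $B$ are $O(|\log|\zeta||^3)$, so they extend. Suppose that $\ord_0A\ge4$ and $\ord_0B\ge6$. Then the invariants $\zeta^{-4}A$, $\zeta^{-6}B$ of the lattices $\zeta L_\zeta$ are bounded. By \eqref{eq-lattice}, $|\zeta|^2h$ has a positive lower bound, which contradicts integrability.

\medskip
\textbf{(c)$\Rightarrow$(b).} By \eqref{eq-lattice}, $C^{-1}\le s\le C|\zeta|^{-5/6}$ near $0$. So $h$ is bounded below, and it is integrable by \eqref{eq-log}.

\medskip
\textbf{(b)$\Rightarrow$(a).} By the Schwarz--Pick lemma, the hyperbolic distance from $\tau(t)$ to $\tau(t+2\pi)$ tends to zero as $\im t\to\infty$. So the monodromy is not hyperbolic (this is Borel's argument). Below, a unit is a holomorphic function near $0$ that does not vanish there. Note that a form $\alpha=\zeta^{\beta-1}(\text{unit})\,d\zeta$ with $\beta>0$ becomes $\zeta^{\beta-1}d\zeta$ in the new coordinate $(\beta\int_0^\zeta\alpha)^{1/\beta}$.

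If the monodromy is parabolic, choose a special pair $(a\,d\zeta,b\,d\zeta)$ on which it acts by $a\mapsto\pm a$ and $\tau\mapsto\tau\pm2\pi$. Then $e^{\ii\tau}$ is bounded and has winding number $\pm1$, so it is $\zeta$ times a unit. Next, $|a|^{-2}=\im\tau/h=O(|\log|\zeta||)$, so $a^{-2}$ extends holomorphically. Thus $a=\zeta^{\beta-1}(\text{unit})$ with $2\beta\in\Z$ and $\beta\le1$. Integrability gives $\beta>0$, and the change of coordinate gives the first model.

Otherwise, choose a special pair in which the monodromy is a rotation, and define $u,v$ by \eqref{eq-uv}. The monodromy multiplies $u$ and $v$ by conjugate roots of unity whose sum is an integer. Since $|u|^2\ge h$ is bounded below, $u=\zeta^{\beta-1}(\text{unit})$ with $\beta\le1$ and $2\cos2\pi\beta\in\Z$. Put $\phi=-v/u$, so that $(a,b)=(1-\phi,\ii(1+\phi))u$, $|\phi|<1$, and $\zeta^{2\beta}\phi$ is single-valued. The maximum principle for the single-valued function $\phi^{6}$ gives $\sup|\phi|<1$ near $0$, and integrability again gives $\beta>0$. The SKS extends if $\beta=1$. If $\beta<1$, the change of coordinate gives the second model.
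\end{proof}

Let $K$ be the canonical bundle of $\PP^1$. We recall the theory of Weierstrass models \cite[Section~2]{Mi81}, \cite[Lectures~II and~III]{Mi89}, which is also used in \cite{OO,OT} to parametrize McLean metrics. Jacobian elliptic K3 surfaces $f\colon X\to\PP^1$ correspond, up to isomorphism, to triples $(E,A,B)$, where $E$ is a line bundle of degree $2$, $A\in H^0(E^4)$, $B\in H^0(E^6)$, and
\begin{equation}\label{eq-minimal}
A^3-27B^2\not\equiv0,\qquad \ord_pA<4\ \text{ or }\ \ord_pB<6\quad\text{for every }p\in\PP^1 .
\end{equation}
The surface $X$ is the minimal resolution of the family of cubics $y^2=4x^3-Ax-B$, and $dx/y$ identifies $K_X$ with $f^*(K\otimes E)$.

\begin{proof}[Proof of Theorem~\ref{thm-bijection}]
By the last statement, a holomorphic volume form $\Omega$ on $X$ amounts to an isomorphism $E\cong K^{-1}$. So Jacobian elliptic K3 surfaces with a volume form correspond to pairs
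\[
(A,B)\in H^0(K^{-4})\oplus H^0(K^{-6})
\]
satisfying \eqref{eq-minimal}, with $\Omega=(dx/y)\wedge d\zeta$ in any coordinate $\zeta$.

Given an integral singular SKS, the sums $60\sum\lambda^{-4}$ and $140\sum\lambda^{-6}$ over the nonzero 1-forms $\lambda\in\Lambda$ are sections of $K^{-4}$ and $K^{-6}$ on the regular part, with nowhere vanishing discriminant. By Proposition~\ref{prop-local}, they extend to $\PP^1$ and satisfy \eqref{eq-minimal}.

Conversely, let $(A,B)$ satisfy \eqref{eq-minimal}. Where $A^3\ne27B^2$, there is exactly one lattice $L_\zeta$ with invariants $A(\zeta),B(\zeta)$, namely the period lattice of $dx/y$. It varies holomorphically, so its oriented bases are the special pairs of an integral SKS. By Proposition~\ref{prop-local}, this is an integral singular SKS on $\PP^1$. The uniqueness of $L_\zeta$ shows that the two constructions are mutually inverse.
\end{proof}

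The \emph{McLean metric} of $(X,f,\Omega)$ is by definition $\im(\bar ab)|d\zeta|^2$, where $(a,b)$ is an oriented basis of the period lattice. It is thus the metric of the corresponding SKS.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Theorem~\ref{thm-integral} gives $1\Rightarrow2$, and Theorem~\ref{thm-bijection} gives $2\Rightarrow3$. By \cite[Theorem~1.1]{CVZ}, every elliptic K3 surface carries Ricci-flat K\"ahler metrics of diameter one that converge to its base, with the McLean metric normalized to diameter one. This gives $3\Rightarrow1$.
\end{proof}

\end{document}
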